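\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\s}{{\mathbb S}}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\swapnumbers

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mlemma}[thm]{Main Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Constant Width and Constant Brightness]{An Integral Identity
for Bodies of Constant Width and Constant Brightness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\section{Introduction.}

Let $K$ be a \emph{convex body} in $\R^3$, that is, a compact convex
set that has interior points, and let $u$ be a unit vector.  The
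\emph{width} $w_K(u)$ is the distance between the two supporting
planes of $K$ perpendicular to $u$.  The \emph{brightness}
$V_2(K|u^\bot)$ is the area of the orthogonal projection of $K$ onto
the plane $u^\bot$.  We give a short proof of the following theorem of
R.~Howard~\cite{Howard}.

\begin{theorem}\label{thm:ball}
If the width and the brightness of a convex body in $\R^3$ are both
independent of the direction, then the body is a Euclidean ball.
\end{theorem}

The case of a $C^2$ boundary is due to Nakajima~\cite{Nakajima}, in
1926.  In 1967 Chakerian~\cite{Chakerian}, also under smoothness
assumptions, replaced the ball by a centrally symmetric \emph{gauge
body} $K_0$.  Howard removed all assumptions on $K$, and did so for
the following class of gauges.  (For later work in higher dimensions
see~\cite{Howard-Hug}.)  Call $A$ a \emph{summand} of $C$ if $C=A+B$
for some compact convex set $B$.

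\begin{definition}
A \emph{regular gauge} is a convex body $K_0=-K_0$ that has some
Euclidean ball $B_r$, of radius $r>0$, as a summand, and that is
itself a summand of some Euclidean ball.
\end{definition}

A convex body is \emph{strictly convex} if each supporting plane meets
it in just one point.  This property passes to summands, since the
face of $A+B$ with a given outer normal is the sum of the
corresponding faces of $A$ and $B$.  So regular gauges are strictly
convex, and the next statement contains Howard's general
result~\cite[Thm~2]{Howard}.  Theorem~\ref{thm:ball} is the case
$K_0=B_1$.

\begin{theorem}\label{thm:gauge}
Let $K_0\subset\R^3$ be a regular gauge or, more generally, a strictly
convex body with $K_0=-K_0$ that has a ball $B_r$, $r>0$, as a
summand.  Suppose that $K\subset\R^3$ is a convex body and that
$\alpha$, $\beta$ are constants with
$$
w_K(u)=\alpha\, w_{K_0}(u),\qquad
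V_2(K|u^\bot)=\beta\, V_2(K_0|u^\bot)
$$
for every unit vector $u$.  Then $K$ is a translate of $\alpha K_0$.
\end{theorem}

As in~\cite{Howard}, a statement in $\R^n$ follows by projecting.  Let
$K_0\subset\R^n$ be a regular gauge, let $w_K=\alpha w_{K_0}$, and let
the projections of $K$ and $K_0$ onto two dimensional subspaces have
proportional areas.  For each three dimensional subspace $L$ the
projection $K_0|L$ is a regular gauge, so Theorem~\ref{thm:gauge}
applies to $K|L$ and $K_0|L$.  Hence the difference of the support
functions of $K$ and $\alpha K_0$ is linear on every such $L$, and so
is linear on $\R^n$.  This gives:

\begin{corollary}
Let $n\ge3$.  If a convex body and a regular gauge in $\R^n$ have
proportional widths, and their projections onto two dimensional
subspaces have proportional areas, then they are homothetic.\qed
\end{corollary}

The outline of our proof is Howard's.  From~\cite[Sec.~4]{Howard} we
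take the use of the odd part $p$ of the support function, and the
observation that it is enough to locate the maxima of the height
functions $\la\nabla p,a\ra$ (Claim~\ref{claim} below).  The
difficulty lies in that claim.  Howard shows that $p$ is $C^{1,1}$,
derives a Monge--Amp\`ere equation for it that holds almost
everywhere, and then uses quasiconformal maps, the solution of the
Beltrami equation, and covering spaces.  His last step could be
replaced by the theorem of Han, Nadirashvili, and Yuan~\cite{HNY} on
homogeneous solutions of uniformly elliptic equations, whose Lemma~2.1
is a close relative of the claim and which develops an idea of
Alexandrov~\cite{Alexandrov}.  But this rests on the regularity theory
and strong maximum principle for equations with measurable
coefficients, or, in the proof of Guan, Wang, and Zhang~\cite{GWZ}, on
the unique continuation theorem of Bers and Nirenberg.

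Here the claim is deduced from one integration by parts, recorded as
Main Lemma~\ref{main}.  The resulting identity involves only first
derivatives of $p$ and surface area measures, so it need only be
checked for smooth bodies.  Thus no second derivative of a non-smooth
function is ever taken, and no elliptic theory, complex analysis, or
topology is used.  Nor is the Brunn--Minkowski theorem needed for the
case $\beta\ge\alpha^2$.  Integrating a Jacobian against a truncation
of one component of the map is a familiar way to prove maximum
principles in geometric function theory (see~\cite{Iwaniec-Martin}).
The identity is an instance of that device, though we have not seen
it elsewhere.

Section~\ref{sec:prelim} lists the textbook facts that we use.
Section~\ref{sec:reduce} derives Theorem~\ref{thm:gauge} from the
identity, and Section~\ref{sec:identity} proves the identity.

\section{Preliminaries on support functions and area measures.}
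\label{sec:prelim}

Let $\sigma$ be area measure on the unit sphere $\s^2$.  The
\emph{support function} $h_K(x):=\max_{y\in K}\la x,y\ra$ is regarded
as a function on $\R^3$, positively homogeneous of degree one.  It
determines $K$, and $h_{K+L}=h_K+h_L$ and $w_K(u)=h_K(u)+h_K(-u)$.
Convergence $K_j\to K$ means that $h_{K_j}\to h_K$ uniformly on
$\s^2$.

The symbols $\nabla$ and $\nabla^2$ denote the Euclidean gradient and
Hessian.  If $q$ is $C^2$ away from the origin and positively
homogeneous of degree one, then $u$ is in the kernel of
$\nabla^2q(u)$, and we set
$$
D(q)(u):=\det\big(\nabla^2q(u)\big|_{u^\bot}\big),\qquad u\in\s^2.
$$
Call $K$ \emph{smooth} if $h_K$ is $C^\infty$ away from the origin and
$\nabla^2h_K(u)$ is positive definite on $u^\bot$ for all $u\in\s^2$.
The \emph{surface area measure} $S_K$ of any convex body $K$ assigns
to a Borel set $\omega\subseteq\s^2$ the area of the set of boundary
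points of $K$ with an outer normal in $\omega$.  In particular
$S_{-K}(\omega)=S_K(-\omega)$.

The following three propositions are classical.  The first
is~\cite[Cor.~1.7.3]{Schneider} together with~\cite[Cor.~25.5.1 and
Thm~25.7]{Rockafellar}, for the second see~\cite[Secs.~2.5, 3.4,
4.2]{Schneider}, and the third consists of Cauchy's projection formula
and the injectivity of the cosine transform, \cite[Appendices~A
and~C]{Gardner}, \cite[Sec.~3.5]{Schneider}.

\begin{prop}\label{C1}
If $K$ is strictly convex, then $h_K$ is $C^1$ away from the origin,
and $\nabla h_{K_j}\to\nabla h_K$ uniformly on $\s^2$ for any sequence
of smooth bodies $K_j\to K$.\qed
\end{prop}

\begin{prop}\label{measures}
Every non-empty compact convex set is a limit of smooth bodies.  If
$K$ is smooth, then $dS_K=D(h_K)\,d\sigma$.  If $K_j\to K$ are convex
bodies, then $S_{K_j}\to S_K$ weakly.\qed
\end{prop}

\begin{prop}\label{cosine}
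For every convex body $K$ and all $a\in\s^2$,
$$
2V_2(K|a^\bot)=\int_{\s^2}|\la a,u\ra|\,dS_K(u).
$$
An even finite signed Borel measure $\nu$ on $\s^2$ with
$\int_{\s^2}|\la a,u\ra|\,d\nu(u)=0$ for all $a\in\s^2$ is zero.\qed
\end{prop}

\begin{cor}\label{lower}
If $B_r$ is a summand of $K_0$, then $S_{K_0}\ge r^2\sigma$.
\end{cor}

\begin{proof}
Write $K_0=L+B_r$.  If $L$ is smooth, then
$D(h_{K_0})(u)=\det\big(\nabla^2h_L(u)|_{u^\bot}+rI\big)\ge r^2$.  In
general approximate $L$ by smooth bodies and use weak convergence.
\end{proof}

\section{Bodies with proportional width and brightness.}
\label{sec:reduce}

Let $K$ and $K_0$ be as in Theorem~\ref{thm:gauge}.  After replacing
$K$ by $\alpha^{-1}K$ and $\beta$ by $\alpha^{-2}\beta$ we have
$\alpha=1$.  The condition on the widths then says that
$K+(-K)=2K_0$.  So $K$ is a summand of a strictly convex body, and is
itself strictly convex.  By Proposition~\ref{C1} the odd function
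\begin{equation}\label{p-def}
p(x):=\tfrac12\big(h_K(x)-h_K(-x)\big)=h_K(x)-h_{K_0}(x)
\end{equation}
is $C^1$ away from the origin, and its gradient is even.  We must show
that $p$ is linear.

The condition on the brightness, and Proposition~\ref{cosine} applied
to the even measure $\frac12(S_K+S_{-K})-\beta S_{K_0}$, give
\begin{equation}\label{bright}
\tfrac12(S_K+S_{-K})=\beta S_{K_0}.
\end{equation}

\begin{claim}\label{claim}
For each $a\in\s^2$ the height function $u\mapsto\la\nabla p(u),a\ra$
attains its maximum over $\s^2$ at $u=a$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:gauge} from the Claim]
Fix $u\in\s^2$.  By the claim and Euler's relation,
$\la\nabla p(u),a\ra\le\la\nabla p(a),a\ra=p(a)$ for all $a\in\s^2$.
Both sides are odd functions of $a$, so equality holds.  Thus $p$ is
linear, and $K=K_0+\nabla p(u)$.
\end{proof}

The claim will follow from an identity that has nothing to do with the
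condition on the brightness.  Let $e_3=(0,0,1)$, and let
$\rho(u):=\sqrt{1-\la u,e_3\ra^2}$ be the distance of $u\in\s^2$ from
the vertical axis.

\begin{mlemma}\label{main}
Let $K$ be any strictly convex body in $\R^3$, let
$K_0=\frac12(K+(-K))$, and let $p$ be given by~\eqref{p-def}.  Put
$$
H:=\la\nabla p,e_3\ra,\qquad \mu:=S_{K_0}-\tfrac12(S_K+S_{-K}).
$$
If $s>H(e_3)$ and $F\in C^2(\R)$ vanishes on $(-\infty,s]$, then
\begin{equation}\label{identity}
\int_{\s^2}F''(H)\,\rho\,d\mu=\int_{\s^2}F(H)\,\rho^{-3}\,d\sigma.
\end{equation}
\end{mlemma}

As $H(-e_3)=H(e_3)<s$, both integrands vanish near the poles
$\pm e_3$, which are the only zeros of $\rho$.

\begin{proof}[Proof of the Claim from the Main Lemma]
Rotate so that $a=e_3$, and suppose that $M:=\max_{\s^2}H>H(e_3)$.
Fix $s_0$ with $H(e_3)<s_0<M$.  The compact set
$\{u\in\s^2:H(u)\ge s_0\}$ contains neither pole, so $\rho\ge c$ on it
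for some constant $c>0$.  For $s_0<s<M$ use~\eqref{identity} with
$F(y)=(y-s)_+^3$, where $y_+=\max\{y,0\}$.  Since
$\mu=(1-\beta)S_{K_0}$ by~\eqref{bright}, the result is
$$
6(1-\beta)\int_{\s^2}(H-s)_+\,\rho\,dS_{K_0}
=\int_{\s^2}(H-s)_+^3\,\rho^{-3}\,d\sigma.
$$
The right side is positive, because $H$ is continuous and $s<M$.
Hence $\beta<1$.  Now bound the left side from below by
Corollary~\ref{lower}, and the right side from above using $H\le M$
and $\rho\ge c$:
$$
6(1-\beta)r^2\int_{\s^2}(H-s)_+\,\rho\,d\sigma
\le\frac{(M-s)^2}{c^4}\int_{\s^2}(H-s)_+\,\rho\,d\sigma.
$$
The integral is positive and can be cancelled, leaving
$0<6(1-\beta)r^2c^4\le(M-s)^2$.  This fails when $s$ is close to $M$.
\end{proof}

\section{Cylindrical coordinates and the proof of the main lemma.}
\label{sec:identity}

\subsection{Smooth bodies.}
First let $K$ be smooth, so that $-K$ and $K_0$ are smooth as well.
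The support functions of $\pm K$ are $h_{K_0}\pm p$, and $2\times2$
matrices satisfy $\det(A+B)+\det(A-B)=2\det A+2\det B$.  So by
Proposition~\ref{measures}
\begin{equation}\label{mu}
d\mu=-D(p)\,d\sigma.
\end{equation}

Parameterize $\s^2\smallsetminus\{\pm e_3\}$ by radial projection from
a cylinder:
$$
x=(\cos\theta,\sin\theta,t),\qquad u=x/|x|,\qquad
(\theta,t)\in(\R/2\pi\Z)\times\R.
$$
Then $\rho=1/|x|$ and $d\sigma=\rho^3\,d\theta\,dt$.  Let
$f(\theta,t):=p(x)$, and let the subscripts $\theta$ and $t$ denote
partial derivatives.  As $\nabla p$ is homogeneous of degree zero,
$f_t=H$.  Therefore the function $g:=f_{\theta\theta}+f-tH$ satisfies
\begin{equation}\label{g-t}
g_t=H_{\theta\theta}-tH_t.
\end{equation}

To express $D(p)$ in these coordinates, let $Q$ be the bilinear form
$\nabla^2p(x)=\rho\,\nabla^2p(u)$.  We have $x_t=e_3$ and
$x_{\theta\theta}=te_3-x$, so that
$\la\nabla p(x),x_{\theta\theta}\ra=tH-f$ by Euler's relation.  The
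chain rule now gives
$$
g=Q(x_\theta,x_\theta),\qquad H_\theta=Q(x_\theta,e_3),\qquad
H_t=Q(e_3,e_3).
$$
Since $u$ is in the kernel of $Q$, we may replace $e_3$ here by its
projection onto $u^\bot$.  That projection is $\rho v$, where
$x_\theta,v$ is an orthonormal basis of $u^\bot$.  Hence
\begin{equation}\label{det}
gH_t-H_\theta^2=\rho^2\det\big(Q|_{u^\bot}\big)=\rho^4D(p).
\end{equation}
By~\eqref{g-t} and~\eqref{det},
\begin{align*}
&\big(F'(H)\,g+tF(H)\big)_t-\big(F'(H)\,H_\theta\big)_\theta\\
&\qquad=F''(H)\big(gH_t-H_\theta^2\big)
+F'(H)\big(g_t+tH_t-H_{\theta\theta}\big)+F(H)\\
&\qquad=F''(H)\,\rho^4D(p)+F(H).
\end{align*}
The functions being differentiated in the first line are periodic in
$\theta$, and they vanish for large $|t|$ because $H<s$ near the
poles.  So the integral with respect to
$d\theta\,dt=\rho^{-3}\,d\sigma$ is zero:
$$
\int_{\s^2}\big(F''(H)\,\rho\,D(p)+F(H)\,\rho^{-3}\big)\,d\sigma=0.
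$$
In view of~\eqref{mu} this is~\eqref{identity}.

\subsection{Strictly convex bodies.}
In general choose smooth bodies $K_j\to K$, $j=1,2,\dots$, and let
$H_j$ and $\mu_j$ be the corresponding functions and measures.  By
Proposition~\ref{C1}, $H_j\to H$ uniformly on $\s^2$.  Thus there is a
fixed neighborhood of the poles on which $H<s$ and $H_j<s$ for all
large $j$.  It follows that \eqref{identity} holds for these $K_j$,
and that
$$
F''(H_j)\,\rho\to F''(H)\,\rho,\qquad
F(H_j)\,\rho^{-3}\to F(H)\,\rho^{-3}
$$
uniformly.  By Proposition~\ref{measures} each of the three surface
area measures in $\mu_j$ converges weakly to its counterpart in $\mu$,
and in particular their total masses are bounded.  So we may let
$j\to\infty$ on both sides of~\eqref{identity}.  This proves the Main
Lemma, and with it Theorems~\ref{thm:ball} and~\ref{thm:gauge}.\qed

\end{document}
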